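\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{construction}[lemma]{Construction}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\be}{\beta}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{A son-weighted hook formula for labelled trees, and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F\'eray, Goulden and Lascoux proved that a multivariate hook sum over unordered increasing trees is a product of linear forms when a vertex $v$ with $d$ sons has weight $x_v^d$. In this paper the weight of a vertex is allowed to be any function of its set of sons. We prove a product formula with exponentially many free parameters, which contains their formula as well as those of Postnikov, of Du and Liu, and of Biane and Josuat-Verg\`es. We then prove the converse: provided that vertices with at most one son have nonzero weight, there are no other product formulas, and we give the factorization of the hook sum into irreducible polynomials in every case. Finally, we determine all the products that can occur for arbitrary weights on trees, and we characterize the weights on edges that produce them.
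\end{abstract}

\keywords{hook formula, tree enumeration, increasing tree, generating function}
\maketitle

\section{Introduction}

\subsection{Background}

The formula of Frame, Robinson and Thrall \cite{FRT} counts the standard Young tableaux of a given shape as a factorial divided by a product of hook lengths. It has two kinds of analogue for trees. Those of the first kind concern a single tree, and those of the second kind sum a product of hook weights over a whole family of trees.

We begin with some notation. Write $[a,b]=\{a,a+1,\ldots,b\}$. A rooted tree or forest whose vertices are integers is \emph{increasing} if every son is larger than its father. Sons are not ordered. For a vertex $v$ of such a forest $T$, we write $f_T(v)$ for its father and $s_T(v)$ for its set of sons. The \emph{hook} $\h_T(v)$ is the set formed by $v$ and its descendants, and $h_T(v)=|\h_T(v)|$. The set of increasing trees on $[1,r]$ is $\mcU_r$.

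The basic result of the first kind is that a rooted tree with $r$ distinguishable vertices has $r!/\prod_v h_T(v)$ increasing labellings \cite[\S5.1.4, Exercise 20]{Knuth}. A well-known result of the second kind is Postnikov's formula \cite[Corollary 17.3]{Postnikov},
\begin{equation}\label{eq:postnikov}
\frac{r!}{2^r}\sum_{B}\prod_{v\in B}\Big(1+\frac1{h_B(v)}\Big)=(r+1)^{r-1},
\end{equation}
where $B$ runs over the binary trees with $r$ vertices. Lascoux conjectured, and Du and Liu \cite{DuLiu} proved, that the sum still factors when $1+1/h$ is replaced by $t+1/h$. Du and Liu also treated $m$-ary trees and plane forests. Biane and Josuat-Verg\`es \cite{BJV} gave a version of \eqref{eq:postnikov} with one variable for each label.

A second line of work concerns $\mcU_r$. Take indeterminates $y_{v,u}$ for $v\le u\le r$, and put
\[
y_v(S)=\sum_{u\in S}y_{v,u},\qquad Y_v=y_v([v+1,r]).
\]
Extending a formula of F\'eray and Goulden \cite{FG}, F\'eray, Goulden and Lascoux \cite[Theorem 1.1]{FGL} proved that
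\begin{equation}\label{eq:FGL}
\sum_{T\in\mcU_r}\prod_{v=2}^r x_{f_T(v)}\,y_v(\h_T(v))
=x_1y_{r,r}\prod_{v=2}^{r-1}\big((x_1+\cdots+x_v)\,y_{v,v}+x_vY_v\big).
\end{equation}
They asked for a proof based on Cayley trees. Carrell \cite{Carrell} found one, gave two further proofs, and related \eqref{eq:FGL} to identities of Abel--Hurwitz type.

In \eqref{eq:FGL} the hooks are weighted by generic linear forms, but the weight $\prod_v x_{f_T(v)}$ of the tree itself is very special. Let $K$ be a field and let $r\ge2$. For any function $\mu:\mcU_r\to K$, consider the \emph{hook sum}
\[
H(\mu)=\sum_{T\in\mcU_r}\mu(T)\prod_{v=2}^r y_v(\h_T(v)).
\]
We say that $H(\mu)$ \emph{splits} if it is a scalar times a product of linear forms in the $y_{v,u}$, and we ask for which $\mu$ this happens. When $\mu$ is a probability distribution, splitting means that for every choice of vertices $g(v)\ge v$, the events $g(v)\in\h_T(v)$, $v\in[2,r]$, are independent. The case in which all the $g(v)$ are equal is familiar from the study of depths in random increasing trees; see \cite{DobrowSmythe}.

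\subsection{The main results}

A \emph{set function} on a finite set $S$ is a map from the subsets of $S$ to $K$. Let $\Pi(C)$ be the set of partitions of a set $C$, and let $(\be)_m=\be(\be-1)\cdots(\be-m+1)$. The \emph{convolution} of two set functions, and the \emph{powers} of a set function $P$ with $P(\emptyset)=1$, are given by
\[
(P*Q)(C)=\sum_{A\subseteq C}P(A)\,Q(C\setminus A),\qquad
P^{\be}(C)=\sum_{\sigma\in\Pi(C)}(\be)_{|\sigma|}\prod_{B\in\sigma}P(B)\quad(\be\in K).
\]
If $\be$ is a nonnegative integer, then $P^\be$ is the convolution of $\be$ copies of $P$. In particular $P^0$ is the unit for $*$. Set functions on different sets are tacitly restricted to the smaller set before being combined.

A system of \emph{son weights} is a list $\phi=(\phi_1,\ldots,\phi_r)$, where $\phi_v$ is a set function on $[v+1,r]$ with $\phi_v(\emptyset)=1$. We write $H_\phi$ for the hook sum with
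\[
\mu(T)=\prod_{v=1}^r\phi_v(s_T(v)).
\]
This includes all weights that are products over edges, and all weights that are products of functions of the degrees, normalized so that leaves have weight $1$. For $v<r$, let $\phi_v'$ be the set function on $[v+2,r]$ given by $\phi_v'(C)=\phi_v(C\cup\{v+1\})$.

Our first result is the following hook formula.

\begin{theorem}\label{thm:formula}
Let $x_1,\ldots,x_{r-1},\be_2,\ldots,\be_r\in K$, and put $\be_1=0$. Suppose that the son weights $\phi$ satisfy
\begin{equation}\label{eq:cond}
\phi_v^{\be_v}*\phi_v'=x_v\,\phi_{v+1}^{\be_{v+1}}\qquad\text{on the subsets of }[v+2,r],
\end{equation}
for $v=1,\ldots,r-1$. Then
\begin{equation}\label{eq:main}
H_\phi=x_1y_{r,r}\prod_{v=2}^{r-1}x_v\big((1+\be_v)\,y_{v,v}+Y_v\big).
\end{equation}
Moreover, the $x_v$, the $\be_v$, and all the values $\phi_v(C)$ with $C\ne\emptyset$ and $v+1\notin C$ can be prescribed arbitrarily. For each such choice, exactly one system $\phi$ satisfies \eqref{eq:cond}.
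\end{theorem}

The vertices $v\ge2$ account for $2^{r-2}-r+1$ freely prescribed values, and none of these values appears on the right-hand side of \eqref{eq:main}. The next result is an explicit special case.

\begin{corollary}\label{cor:urn}
Let $x_1,\ldots,x_r,\theta_2,\ldots,\theta_r$ be indeterminates, and put $N_v=x_1+\cdots+x_v+\theta_2+\cdots+\theta_v$. Then
\begin{equation}\label{eq:urn}
\sum_{T\in\mcU_r}\prod_{v=2}^r\Bigg(x_{f_T(v)}+\sum_{\substack{c\in s_T(f_T(v))\\ c<v}}\theta_c\Bigg)\,y_v(\h_T(v))
=x_1y_{r,r}\prod_{v=2}^{r-1}\big(N_v\,y_{v,v}+x_vY_v\big).
\end{equation}
\end{corollary}

Setting every $\theta_c=0$ gives \eqref{eq:FGL}. Setting $x_v=2$ and $\theta_c=-1$ gives a formula for binary trees that contains \eqref{eq:postnikov}; see Section~\ref{sec:special}.

Our second result is a converse to Theorem~\ref{thm:formula}. Call $\phi$ \emph{regular} if $\phi_v(\{v+1\})\ne0$ for all $v<r$, that is, if the path $1,2,\ldots,r$ has nonzero weight. For regular $\phi$, evaluating \eqref{eq:cond} at $\emptyset$ and at $\{v+2\}$ shows that the parameters can only be
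\begin{equation}\label{eq:params}
x_v=\phi_v(\{v+1\}),\qquad \be_1=0,\qquad
\be_{v+1}=\frac{\phi_v(\{v+1,v+2\})+\be_vx_v\phi_v(\{v+2\})}{x_vx_{v+1}}\quad(v\le r-2).
\end{equation}
The value of $\be_r$ plays no role. With these parameters, \eqref{eq:cond} always holds for $v\ge r-2$.

\begin{theorem}\label{thm:converse}
Let $\phi$ be regular, and define $x_v,\be_v$ by \eqref{eq:params}.
\begin{itemize}
\item[\emph{(a)}] The hook sum $H_\phi$ splits if and only if \eqref{eq:cond} holds for all $v$.
\item[\emph{(b)}] Suppose that \eqref{eq:cond} fails for the first time at $v=k-1$, and that $\phi_v(\{u\})\neq0$ whenever $2\le v<u\le r$. Then
\[
H_\phi=x_1\cdots x_{k-1}\,y_{r,r}\,G\,\prod_{v=2}^{k-1}\big((1+\be_v)\,y_{v,v}+Y_v\big),
\]
where $G$ is an irreducible polynomial of degree $r-k\ge2$.
\end{itemize}
\end{theorem}

For weights that depend on the degrees alone, the nonvanishing hypotheses can be removed.

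\begin{corollary}\label{cor:degree}
Let $K$ have characteristic $0$, and let $\phi_v(C)=w_{|C|}$, where $w_0=1$ and $w_1,w_2,\ldots\in K$. Then $H_\phi$ splits for every $r$ if and only if there are $x,\theta\in K$ with
\begin{equation}\label{eq:rising}
w_d=x(x+\theta)\cdots(x+(d-1)\theta)
\end{equation}
for all $d\geq1$. If $w_1\ne0$ and $r\ge4$ is fixed, then either \eqref{eq:rising} holds for some $x,\theta$ and all $d\le r-1$, or $H_\phi/y_{r,r}$ is irreducible.
\end{corollary}

The nonnegative sequences \eqref{eq:rising} describe the families of increasing trees that Panholzer and Prodinger \cite{PP} characterized by a different property, namely that they can be grown one leaf at a time.

Our third result drops the assumption that $\mu$ comes from regular son weights. Its first part lists every product that can occur as a hook sum. Its second part decides when the variable $x_{f_T(v)}$ in \eqref{eq:FGL} can be replaced by a weight depending on both ends of the edge.

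\begin{theorem}\label{thm:shape}
\leavevmode
\begin{itemize}
\item[\emph{(a)}] A nonzero product of linear forms is equal to $H(\mu)$ for some $\mu:\mcU_r\to K$ if and only if it can be written as
\begin{equation}\label{eq:shape}
\prod_{v=2}^r\Big(a_v\,y_{v,v}+\sum_{c\in s_\tau(v)}b_c\,y_v(\h_\tau(c))\Big)
\end{equation}
for some tree $\tau\in\mcU_r$ and scalars $a_v,b_c$.
\item[\emph{(b)}] Let $\mu(T)=\prod_{v=2}^r z_{f_T(v),v}$, where $z_{1,u}+\cdots+z_{u-1,u}=1$ for each $u\in[2,r]$. Let $\tau\in\mcU_r$ be the tree in which the father of $u$ is the largest $i$ with $z_{i,u}\ne0$. Then $H(\mu)$ splits if and only if, for each $u\ge2$ and $i=f_\tau(u)$,
\begin{equation}\label{eq:edgecond}
(z_{1,u},\ldots,z_{i-1,u})\ \text{ is a scalar multiple of }\ (z_{1,i},\ldots,z_{i-1,i}).
\end{equation}
In this case $H(\mu)$ is given by \eqref{eq:shape}, with $a_v=1$ and $b_c=z_{f_\tau(c),c}$.
\end{itemize}
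\end{theorem}

Rescaling the $z_{i,u}$ for a fixed $u$ only rescales $H(\mu)$. So part~(b) applies whenever $\sum_T\mu(T)\ne0$, and in particular to all nonnegative edge weights for which $\mu$ is not identically zero.

\subsection{Outline of paper}

In Section~\ref{sec:rec} we obtain a recurrence for hook sums by deleting the smallest vertex of a forest. It produces one linear factor together with an explicit error term, and \eqref{eq:cond} makes every error term vanish. This proves Theorem~\ref{thm:formula}. In Section~\ref{sec:irr} we show that a nonzero error term prevents any further factorization, which proves Theorem~\ref{thm:converse}. Theorem~\ref{thm:shape} is proved in Section~\ref{sec:edge}. None of the proofs uses \eqref{eq:FGL}.

One question is left open. For son weights that are not regular, Theorem~\ref{thm:shape}(a) determines the possible products, but we have not parametrized the weights that produce them, except in the cases covered by Corollary~\ref{cor:degree} and Theorem~\ref{thm:shape}(b). We do not expect a criterion as rigid as \eqref{eq:cond} there. For instance, if the vertices $4,\ldots,r$ are forced to be leaves, then $H_\phi$ is a monomial times a bilinear form. Splitting then says only that an $(r-1)\times(r-2)$ matrix has rank at most one, while exponentially many weights are available.

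\section{A recurrence for hook sums}\label{sec:rec}

\subsection{Pointed convolutions}

Fix son weights $\phi$, a vertex $v\in[2,r-1]$ and a scalar $\be$. For a set function $Q$ on $[v+1,r]$ and for $c\in C\subseteq[v+1,r]$, put
\[
(\phi_v*_cQ)(C)=\sum_{c\in A\subseteq C}\phi_v(A)\,Q(C\setminus A).
\]

\begin{definition}\label{def:defect}
The \emph{defect} of $Q$ (with respect to $v$ and $\be$) is the function $\Delta_Q$ defined on the pairs $(C,c)$ with $v+1\in C\subseteq[v+1,r]$ and $c\in C\cup\{v\}$ by
\begin{align*}
\Delta_Q(C,c)&=(\phi_v*_cQ)(C)-(\phi_v*_{v+1}Q)(C)\qquad(c\in C),\\
\Delta_Q(C,v)&=(\phi_v*Q)(C)-(1+\be)(\phi_v*_{v+1}Q)(C).
\end{align*}
\end{definition}

The next lemma says that the defect detects the power $\phi_v^\be$. Part~(a) is a form of the classical rule for differentiating a power of a generating function.

\begin{lemma}\label{lem:power}
\leavevmode
\begin{itemize}
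\item[\emph{(a)}] If $Q=\phi_v^\be$, then $\Delta_Q=0$.
\item[\emph{(b)}] If $\phi_v(\{v+1\})\ne0$, $Q(\emptyset)=1$ and $\Delta_Q=0$, then $Q=\phi_v^\be$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For nonempty $C$, put
\[
L(C)=\sum_{\sigma\in\Pi(C)}(\be)_{|\sigma|-1}\prod_{B\in\sigma}\phi_v(B).
\]
Choosing a set $A$ with $c\in A\subseteq C$ and a partition of $C\setminus A$ amounts to choosing a partition of $C$. Hence $(\phi_v*_c\phi_v^\be)(C)=L(C)$ for every $c\in C$. In $(\phi_v*\phi_v^\be)(C)$, a partition $\sigma$ with $m$ blocks arises once from $A=\emptyset$, and $m$ times from taking $A$ to be one of its blocks. Its coefficient is therefore
\[
(\be)_m+m(\be)_{m-1}=(1+\be)(\be)_{m-1}.
\]
Thus $(\phi_v*\phi_v^\be)(C)=(1+\be)L(C)$, and part~(a) follows.

(b) Put $D=Q-\phi_v^\be$. The defect is linear in $Q$, so $\Delta_D=0$ by part~(a). Suppose that $D\ne0$, and let $m$ be the smallest size of a set on which $D$ is nonzero. Then $m\ge1$, because $D(\emptyset)=0$.

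Let $|B|=m$. If $v+1\in B$, then $(\phi_v*D)(B)=D(B)$ and $(\phi_v*_{v+1}D)(B)=0$, so that $D(B)=\Delta_D(B,v)=0$. If $v+1\notin B$, put $C=B\cup\{v+1\}$ and choose $c\in B$. Then
\[
0=\Delta_D(C,c)=\phi_v(\{c\})\,D(C\setminus\{c\})-\phi_v(\{v+1\})\,D(B).
\]
The set $C\setminus\{c\}$ has size $m$ and contains $v+1$, so the first term vanishes by the previous case. Hence $D(B)=0$ here too, which contradicts the choice of $m$.
\end{proof}

\subsection{Deleting the smallest vertex}

For $v\in[2,r]$, let $\mcF_v$ be the set of increasing forests on $[v,r]$. For $F\in\mcF_v$, let $\rho(F)$ be its set of roots, which always contains $v$. Let $\rho_F(u)$ be the root of the component containing $u$, and set $\rho_F(u)=u$ when $u<v$. Put
\[
\phi(F)=\prod_{w=v}^r\phi_w(s_F(w)),\qquad \wt(F)=\phi(F)\prod_{w=v}^r y_w(\h_F(w)).
\]
For a set function $Q$ on $[v+1,r]$, define
\[
H_v(Q)=\sum_{F\in\mcF_v}Q(\rho(F)\setminus\{v\})\,\wt(F).
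\]
Deleting the root of a tree in $\mcU_r$ leaves a forest in $\mcF_2$, whose roots are the sons of $1$. This gives the first of the two boundary values
\begin{equation}\label{eq:ends}
H_\phi=H_2(\phi_1'),\qquad H_r(Q)=Q(\emptyset)\,y_{r,r}.
\end{equation}

\begin{proposition}\label{prop:rec}
Let $v\in[2,r-1]$, let $\be\in K$, and let $Q$ be a set function on $[v+1,r]$. Then
\begin{align*}
\text{\emph{(a)}}\quad H_v(Q)&=\sum_{F\in\mcF_{v+1}}\wt(F)\Big((\phi_v*Q)(\rho(F))\,y_{v,v}+\sum_{u=v+1}^r(\phi_v*_{\rho_F(u)}Q)(\rho(F))\,y_{v,u}\Big),\\
\text{\emph{(b)}}\quad H_v(Q)&=\big((1+\be)\,y_{v,v}+Y_v\big)\,H_{v+1}(Q*\phi_v')+\sum_{u=v}^r y_{v,u}\,E_u,
\end{align*}
where
\begin{equation}\label{eq:E}
E_u=\sum_{F\in\mcF_{v+1}}\Delta_Q(\rho(F),\rho_F(u))\,\wt(F).
\end{equation}
\end{proposition}

\begin{proof}
(a) A forest in $\mcF_v$ is obtained in exactly one way from a forest $F\in\mcF_{v+1}$ and a subset $A\subseteq\rho(F)$, by making $A$ the set of sons of a new root $v$. The vertices of $F$ keep their sons and their hooks. The roots other than $v$ form the set $\rho(F)\setminus A$, and a vertex $u>v$ lies in the hook of $v$ exactly when $\rho_F(u)\in A$. Summing over $A$ gives part~(a).

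(b) For $v+1\in C$ we have
\[
(\phi_v*_{v+1}Q)(C)=(Q*\phi_v')(C\setminus\{v+1\}).
\]
Using Definition~\ref{def:defect}, write each coefficient in part~(a) as a multiple of this quantity plus a defect. Part~(b) follows.
\end{proof}

By Lemma~\ref{lem:power}(a) and Proposition~\ref{prop:rec}(b), we have
\begin{equation}\label{eq:step}
H_v(\phi_v^{\be})=\big((1+\be)\,y_{v,v}+Y_v\big)\,H_{v+1}(\phi_v^{\be}*\phi_v').
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Since $\be_1=0$, the case $v=1$ of \eqref{eq:cond} says that $\phi_1'=x_1\phi_2^{\be_2}$. So $H_\phi=x_1H_2(\phi_2^{\be_2})$ by \eqref{eq:ends}. For $v\in[2,r-1]$, equations \eqref{eq:step} and \eqref{eq:cond} give
\[
H_v(\phi_v^{\be_v})=x_v\big((1+\be_v)\,y_{v,v}+Y_v\big)\,H_{v+1}(\phi_{v+1}^{\be_{v+1}}).
\]
Finally $H_r(\phi_r^{\be_r})=y_{r,r}$, and \eqref{eq:main} follows.

For the last assertion, we determine $\phi_{r-1},\ldots,\phi_1$ in this order. At a set $C\subseteq[v+2,r]$, equation \eqref{eq:cond} reads
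\[
\phi_v(C\cup\{v+1\})=x_v\,\phi_{v+1}^{\be_{v+1}}(C)-\sum_{A\subsetneq C}\phi_v(A\cup\{v+1\})\,\phi_v^{\be_v}(C\setminus A).
\]
The numbers $\phi_v^{\be_v}(C\setminus A)$ involve only prescribed values of $\phi_v$. So these equations determine the remaining values of $\phi_v$ by induction on $|C|$, and impose nothing else.
\end{proof}

\begin{example}
Let $r=4$ and prescribe $\phi_2(\{4\})=a$. Then $\phi_2(\{3,4\})=x_2(\be_3x_3-\be_2a)$, and the six trees have the following weights, after division by $x_1x_2$.
\[
\begin{array}{c|ccc}
 & f_T(4)=1 & f_T(4)=2 & f_T(4)=3\\ \hline
f_T(3)=1 & \be_2(\be_3x_3-a) & \be_2a & \be_2x_3\\
f_T(3)=2 & \be_2a & \be_3x_3-\be_2a & x_3
\end{array}
\]
Whatever the value of $a$, the hook sum is
\[
x_1x_2x_3\,\big((1+\be_2)y_{2,2}+y_{2,3}+y_{2,4}\big)\big((1+\be_3)y_{3,3}+y_{3,4}\big)\,y_{4,4}.
\]
\end{example}

\subsection{Specializations}\label{sec:special}

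The weights in Corollary~\ref{cor:urn} are those of a P\'olya urn whose reinforcement varies with time, as in \cite{Pemantle}.

\begin{proof}[Proof of Corollary~\ref{cor:urn}]
We work over the field of rational functions in the $x_v$ and $\theta_c$. Define set functions on $[2,r]$ by
\[
R_a(C)=\prod_{c\in C}\Big(a+\sum_{d\in C,\ d<c}\theta_d\Big).
\]
The left-hand side of \eqref{eq:urn} is $H_\phi$ for $\phi_v=R_{x_v}$.

We first check that $R_a*R_b=R_{a+b}$, by induction on $|C|$. The case $C=\emptyset$ is clear. Otherwise let $C'$ be $C$ without its largest element, and write $\theta(A)=\sum_{d\in A}\theta_d$. The largest element can be placed on either side of the convolution, so
\begin{align*}
(R_a*R_b)(C)&=\sum_{A\subseteq C'}R_a(A)\,R_b(C'\setminus A)\,\big(a+\theta(A)+b+\theta(C'\setminus A)\big)\\
&=R_{a+b}(C')\,\big(a+b+\theta(C')\big)=R_{a+b}(C).
\end{align*}
It follows that $R_a^\be=R_{\be a}$ for all positive integers $\be$, and hence for all $\be$, since both sides are polynomials in $\be$.

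Now put $\be_v=(N_v-x_v)/x_v$, so that $\be_1=0$. We have $\phi_v'=x_vR_{x_v+\theta_{v+1}}$, and therefore
\[
\phi_v^{\be_v}*\phi_v'=x_v\,R_{N_v-x_v}*R_{x_v+\theta_{v+1}}=x_v\,R_{N_{v+1}-x_{v+1}}=x_v\,\phi_{v+1}^{\be_{v+1}}.
\]
So \eqref{eq:cond} holds, and \eqref{eq:main} becomes \eqref{eq:urn}.
\end{proof}

Take $x_v=m$ and $\theta_c=-1$. A vertex with $d$ sons then has weight $(m)_d$, the number of ways to place its sons in $m$ positions. After multiplying \eqref{eq:urn} by $y_{1,1}+Y_1$, we obtain
\begin{equation}\label{eq:mary}
\sum_{T}\prod_{v=1}^r y_v(\h_T(v))=y_{r,r}\prod_{v=1}^{r-1}\Big(\big((m-1)v+1\big)y_{v,v}+mY_v\Big),
\end{equation}
where $T$ runs over the increasing $m$-ary trees on $[1,r]$. Put $y_{v,v}=t+1$, put $y_{v,u}=t$ for $u>v$, and group the trees by their underlying unlabelled $m$-ary tree $B$. Counting the increasing labellings of each $B$ gives
\[
r!\sum_B\prod_{v\in B}\Big(t+\frac1{h_B(v)}\Big)=(t+1)\prod_{v=1}^{r-1}\big((mr-v+1)\,t+(m-1)v+1\big).
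\]
This is the formula of Du and Liu \cite{DuLiu}, and it is \eqref{eq:postnikov} when $m=2$ and $t=1$. Their formula for plane forests comes in the same way from $x_v=\theta_c=1$.

Next take $m=2$, $y_{v,v}=1$, and $y_{v,u}=X_{r-v}/2$ for $u>v$. Then \eqref{eq:mary} becomes
\[
\sum_T\ \prod_{v:\,h_T(v)>1}\big(X_{r-v}(h_T(v)-1)+2\big)=\prod_{i=1}^{r-1}(iX_i+r+1-i),
\]
summed over the trees in $\mcU_r$ with at most two sons at each vertex. After the labels are reversed, this is the hook formula of Biane and Josuat-Verg\`es \cite{BJV}.

\begin{remark}
When all the $\theta_c$ are equal, the weights in \eqref{eq:urn} depend only on the degrees. The left-hand side of \eqref{eq:urn} is then the image of that of \eqref{eq:FGL} under a linear map acting on monomials in the $x_v$. This corresponds to the known representation of affine preferential attachment trees as mixtures of weighted recursive trees \cite{Senizergues}. For unequal $\theta_c$, and in Theorem~\ref{thm:formula} in general, the weights distinguish trees with the same degrees, so they cannot be obtained from \eqref{eq:FGL} in this way.
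\end{remark}

\section{Irreducibility and a proof of the converse}\label{sec:irr}

Throughout this section $\phi$ is regular, and $x_v,\be_v$ are given by \eqref{eq:params}. We call $(y_{v,u})_{u\ge v}$ the \emph{row} $v$ of variables. The polynomial $H_v(Q)$ is homogeneous of degree one in each of the rows $v,\ldots,r$. Every factor of a nonzero polynomial of this kind is again homogeneous in each row, so a factorization simply distributes the rows among the factors.

\subsection{Dominating functions}

We index monomials as in \cite[Section 2.1]{FGL}. A function $g:[v,r]\to[v,r]$ is \emph{dominating} if $g(w)\ge w$ for all $w$. We put $y^g=\prod_wy_{w,g(w)}$, and write $[y^g]P$ for the coefficient of $y^g$ in $P$. The \emph{blocks} of $g$ are the connected components of the graph with edges $\{w,g(w)\}$. Each block contains exactly one fixed point of $g$, namely its largest element. Let $F_g\in\mcF_v$ be the forest whose components are the blocks of $g$, each arranged as an increasing path.

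\begin{lemma}\label{lem:blocks}
Let $g$ be a dominating function on $[v,r]$ with $m$ fixed points. Then $[y^g]\wt(F_g)=\phi(F_g)$, and every other forest $F\in\mcF_v$ with $[y^g]\wt(F)\ne0$ has fewer than $m$ roots.
\end{lemma}

\begin{proof}
The coefficient $[y^g]\wt(F)$ is $\phi(F)$ if $g(w)\in\h_F(w)$ for all $w$, and is $0$ otherwise. This condition holds for $F_g$.

Suppose that it holds for $F$. Then every element of a block lies on the path in $F$ from the largest element of that block to a root. So each block is a chain of $F$, and only its smallest element can be a root. Hence $F$ has at most $m$ roots. If it has exactly $m$, then distinct blocks lie in distinct components. The components are then the blocks, and $F=F_g$.
\end{proof}

In particular, if $r$ is the only fixed point of $g$, then only the path $v,v+1,\ldots,r$ contributes to the coefficient of $y^g$, and
\begin{equation}\label{eq:path}
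[y^g]H_v(Q)=Q(\emptyset)\,x_v\cdots x_{r-1}.
\end{equation}

\subsection{Critical pairs}

Suppose now that \eqref{eq:cond} fails for the first time at $v=k-1$, so that $2\le k\le r-2$. Define a set function on $[k+1,r]$ by
\[
Q=x_{k-1}^{-1}\ \phi_{k-1}^{\be_{k-1}}*\phi_{k-1}'.
\]
Then $Q\ne\phi_k^{\be_k}$, whereas $Q(\emptyset)=1$ and $Q(\{k+1\})=\be_kx_k$ by \eqref{eq:params}. Applying \eqref{eq:step} for $v=2,\ldots,k-1$, as in the proof of Theorem~\ref{thm:formula}, we get
\begin{equation}\label{eq:G}
H_\phi=x_1\cdots x_{k-1}\,y_{r,r}\,G\,\prod_{v=2}^{k-1}\big((1+\be_v)\,y_{v,v}+Y_v\big),\qquad G=H_k(Q)/y_{r,r}.
\end{equation}
Here $G$ is a polynomial in the rows $k,\ldots,r-1$, of degree $r-k$, and it is nonzero by \eqref{eq:path}.

Let $\Delta$ be the defect of $Q$ with respect to $k$ and $\be_k$, and let $E_k,\ldots,E_r$ be the corresponding polynomials \eqref{eq:E}. By Lemma~\ref{lem:power}(b), $\Delta$ is not identically zero.

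\begin{definition}
Let $n$ be the smallest size of a set $C$ such that $\Delta(C,c)\ne0$ for some $c$. A pair $(C,c)$ is \emph{critical} if $|C|=n$ and $\Delta(C,c)\ne0$.
\end{definition}

The only set of size one in the domain of $\Delta$ is $\{k+1\}$. We have $\Delta(\{k+1\},k+1)=0$ and $\Delta(\{k+1\},k)=Q(\{k+1\})-\be_kx_k=0$. Hence $n\ge2$.

\begin{lemma}\label{lem:lead}
Let $g$ be a dominating function on $[k+1,r]$, and let $u\in[k,r]$.
\begin{itemize}
\item[\emph{(a)}] If $g$ has fewer than $n$ fixed points, then $[y^g]E_u=0$.
\item[\emph{(b)}] If $g$ has exactly $n$ fixed points, then $[y^g]E_u=\phi(F_g)\,\Delta(\rho(F_g),\rho_{F_g}(u))$.
\end{itemize}
\end{lemma}

\begin{proof}
Forests with fewer than $n$ roots contribute nothing to \eqref{eq:E}. Both parts now follow from Lemma~\ref{lem:blocks}.
\end{proof}

Given a critical pair $(C,c)$, define a dominating function $g_C$ on $[k+1,r]$ by
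\[
g_C(w)=\begin{cases}w&\text{if }w+1\in C\text{ or }w=r,\\ w+1&\text{otherwise.}\end{cases}
\]
Its blocks are $n$ intervals, whose smallest elements are the elements of $C$. The weight $\phi(F_{g_C})$ is a product of some of the $x_w$, so it is nonzero. Also, $\rho_F(c)=c$ for every $F\in\mcF_{k+1}$ with root set $C$. Thus Lemma~\ref{lem:lead}(b) gives
\begin{equation}\label{eq:gC}
[y^{g_C}]E_c\ne0.
\end{equation}

The next lemma records what a factorization of $G$ would imply.

\begin{lemma}\label{lem:factor}
Suppose that $G=P_IP_J$, where $P_I$ and $P_J$ involve the rows in $I$ and in $J$ respectively, with $I\sqcup J=[k,r-1]$, $k\in I$ and $J\ne\emptyset$. Let $g$ and $g'$ be dominating functions on $[k+1,r]$, and let $u\in[k,r]$.
\begin{itemize}
\item[\emph{(a)}] If $[y^g]E_u\ne0$, and $g'$ agrees with $g$ outside $J$ and has no fixed point in $J$, then $[y^{g'}]E_u\ne0$.
\item[\emph{(b)}] If $[y^g]E_u\ne0$ and $g$ has exactly $n$ fixed points, then none of them lies in $J$.
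\item[\emph{(c)}] Every critical pair $(C,c)$ satisfies $\max C\le\min J$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $E_{k+1}=0$, since $\rho_F(k+1)=k+1$ for all $F\in\mcF_{k+1}$. By Proposition~\ref{prop:rec}(b), each $E_u$ is therefore a linear combination of the coefficients of $y_{k,u}$ and $y_{k,k+1}$ in $H_k(Q)=y_{r,r}P_IP_J$. Hence $E_u=y_{r,r}\,\widetilde P\,P_J$, where $\widetilde P$ involves only the rows in $I\setminus\{k\}$.

Since $g$ and $g'$ agree outside $J$, it suffices to show that the monomial $\prod_{j\in J}y_{j,g'(j)}$ occurs in $P_J$. Extend the restriction of $g'$ to $J$ to a dominating function on $[k,r]$, by sending each $w\in I$ to $w+1$. The only fixed point of this extension is $r$. By \eqref{eq:path}, its monomial occurs in $y_{r,r}P_IP_J$, which proves the claim.

(b) Let $g'(j)=j+1$ for $j\in J$, and let $g'$ agree with $g$ elsewhere. Then $[y^{g'}]E_u\ne0$ by part~(a). If $g$ had a fixed point in $J$, then $g'$ would have fewer than $n$ fixed points, contrary to Lemma~\ref{lem:lead}(a).

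(c) Let $j=\min J$, so that $j\geq k+1$. For every critical pair $(C,c)$, part~(b) and \eqref{eq:gC} show that $g_C$ has no fixed point in $J$. In particular,
\begin{equation}\label{eq:notin}
j+1\notin C\quad\text{for every critical pair }(C,c).
\end{equation}
Suppose that some critical pair $(C,c)$ has an element $d\in C$ with $d>j$. Then $d\ge j+2$. Let $g'$ agree with $g_C$, except that $g'(j)=d$. It has the same $n$ fixed points as $g_C$, and $[y^{g'}]E_c\ne0$ by part~(a). By Lemma~\ref{lem:lead}(b), the root set of $F_{g'}$ is the first member of a critical pair.

Let $b$ be the smallest fixed point with $b\ge j+1$. Then $b<d$, because $d-1$ is a fixed point. So $g'$ maps $[j+1,b]$ into itself, and maps no other vertex into it. This interval is therefore a block of $g'$, and $j+1$ is a root of $F_{g'}$. This contradicts \eqref{eq:notin}.
\end{proof}

We can now prove the converse to our hook formula.

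\begin{proof}[Proof of Theorem~\ref{thm:converse}]
(a) If \eqref{eq:cond} holds for all $v$, then $H_\phi$ splits by Theorem~\ref{thm:formula}. Otherwise we are in the situation of \eqref{eq:G}. If $H_\phi$ splits, then so does $G$, and Lemma~\ref{lem:factor} applies with $I=\{k\}$ and $J=[k+1,r-1]$. By part~(c) of that lemma, a critical pair has $C=\{k+1\}$. This is impossible, since $n\ge2$.

(b) In view of \eqref{eq:G}, we must show that $G$ is irreducible. Suppose not, so that $G=P_IP_J$ as in Lemma~\ref{lem:factor}, and put $j=\min J$. Choose a critical pair $(C,c)$, and let $e<d$ be the two largest elements of $C$. By Lemma~\ref{lem:factor}(c), we have $d\le j$. The last two blocks of $g_C$ are $[e,d-1]$ and $[d,r]$.

Let $g$ agree with $g_C$, except that
\[
g(d-1)=j+1,\qquad g(j)=j.
\]
This replaces the last two blocks by $[e,d-1]\cup[j+1,r]$ and $[d,j]$. So $g$ has $n$ fixed points, and $\rho(F_g)=C$. The weight $\phi(F_g)$ is the product of $\phi_{d-1}(\{j+1\})$ and some of the $x_w$, and it is nonzero by hypothesis. Lemma~\ref{lem:lead}(b) now gives $[y^g]E_c\ne0$. But $j\in J$ is a fixed point of $g$, which contradicts Lemma~\ref{lem:factor}(b).
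\end{proof}

\begin{remark}
The additional hypothesis in Theorem~\ref{thm:converse}(b) cannot be omitted. If $\phi_v(C)=0$ whenever $v<r-1$ and $r\in C$, then $r$ is always a son of $r-1$. In that case $y_{r-1,r-1}+y_{r-1,r}$ divides $H_\phi$, whatever the other weights are.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:degree}]
If \eqref{eq:rising} holds for $d\le r-1$, then $H_\phi$ splits by Corollary~\ref{cor:urn}.

Suppose that $w_1\ne0$ and $r\ge4$. If \eqref{eq:cond} fails at $v=1$, then $H_\phi/y_{r,r}$ is irreducible of degree at least two, by Theorem~\ref{thm:converse}(b) with $k=2$. Otherwise $\phi_1'=w_1\phi_2^{\be_2}$. For $d\le r-2$, this equation expresses $w_{d+1}$ in terms of $\be_2$ and $w_1,\ldots,w_d$. By the proof of Corollary~\ref{cor:urn}, the sequence \eqref{eq:rising} with $x=w_1$ and $\theta=(\be_2-1)w_1$ satisfies the same recurrence. So \eqref{eq:rising} holds for $d\le r-1$. Since $\be_2=w_2/w_1^2$ does not depend on $r$, both assertions follow when $w_1\neq0$.

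Suppose that $w_1=0$. If $w_d=0$ for all $d\geq1$, then \eqref{eq:rising} holds with $x=0$. Otherwise let $d\ge2$ be minimal with $w_d\ne0$, and take $r=2d+1$. A tree of nonzero weight has at most two vertices that are not leaves, and if it has two, then both have $d$ sons. Put $M=\prod_{v\ge4}y_{v,v}$. In $H_\phi$, the coefficient of $y_{2,r}y_{3,r}M$ is zero, while the coefficients of $y_{2,r}y_{3,3}M$ and $y_{2,2}y_{3,r}M$ are positive integer multiples of $w_d^2$. This cannot happen in a product of linear forms with one factor for each row.
\end{proof}

\section{Arbitrary weights and weights on edges}\label{sec:edge}

\subsection{A product formula for every tree $\tau$}

We first exhibit edge weights whose hook sum is \eqref{eq:shape} with all $a_v=1$.

\begin{construction}\label{con:z}
Let $\tau\in\mcU_r$ and $b_2,\ldots,b_r\in K$, with $b_c=1$ when $c$ is a son of $1$ in $\tau$. For $u=2,\ldots,r$ in turn, put $i=f_\tau(u)$ and define
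\[
z_{j,u}=(1-b_u)\,z_{j,i}\quad(j<i),\qquad z_{i,u}=b_u,\qquad z_{j,u}=0\quad(i<j<u).
\]
\end{construction}

By induction on $u$, we have $z_{1,u}+\cdots+z_{u-1,u}=1$, and $z_{j,u}=0$ unless $j$ is an ancestor of $u$ in $\tau$.

\begin{proposition}\label{prop:tau}
For the edge weights of Construction~\ref{con:z},
\[
\sum_{T\in\mcU_r}\prod_{v=2}^r z_{f_T(v),v}\,y_v(\h_T(v))=\prod_{v=2}^r\Big(y_{v,v}+\sum_{c\in s_\tau(v)}b_c\,y_v(\h_\tau(c))\Big).
\]
\end{proposition}

\begin{proof}
For $v<u$, put $p_{v,u}=b_c$ if $u\in\h_\tau(c)$ for some $c\in s_\tau(v)$, and $p_{v,u}=0$ if there is no such $c$. Put $Z_{v,u}=z_{1,u}+\cdots+z_{v,u}$. We claim that
\begin{equation}\label{eq:pz}
z_{v,u}=p_{v,u}\,Z_{v,u}.
\end{equation}
If $v$ is not an ancestor of $u$ in $\tau$, then both sides vanish. Otherwise, let $c$ be the son of $v$ with $u\in\h_\tau(c)$. Following the path in $\tau$ from $c$ to $u$, we see that $(z_{1,u},\ldots,z_{v,u})$ is a multiple of $(z_{1,c},\ldots,z_{v,c})$. The latter vector has sum $1$ and last entry $b_c$, which proves \eqref{eq:pz}.

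Define set functions on $[v+1,r]$ by $\phi_v(C)=\prod_{c\in C}z_{v,c}$ and, for $v\ge2$, by $Q_v(C)=\prod_{c\in C}Z_{v-1,c}$. The sum to be evaluated is $H_\phi=H_2(Q_2)$, since $z_{1,2}=1$. Let $v\in[2,r-1]$, and let $C\subseteq[v+1,r]$ contain $v+1$. Using $Z_{v,v+1}=1$ and \eqref{eq:pz}, we find that
\[
(\phi_v*Q_v)(C)=Q_{v+1}(C\setminus\{v+1\}),\qquad (\phi_v*_cQ_v)(C)=p_{v,c}\,Q_{v+1}(C\setminus\{v+1\}).
\]
Now take $F\in\mcF_{v+1}$ with $\wt(F)\ne0$, and $u>v$. The vertex $c=\rho_F(u)$ is equal to $u$ or is an ancestor of $u$ in $\tau$, and $c>v$. Hence $p_{v,c}=p_{v,u}$. Proposition~\ref{prop:rec}(a) then gives
\[
H_v(Q_v)=\Big(y_{v,v}+\sum_{u>v}p_{v,u}\,y_{v,u}\Big)H_{v+1}(Q_{v+1}),
\]
and the result follows by iteration, since $H_r(Q_r)=y_{r,r}$.
\end{proof}

\subsection{There are no other products}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
(a) The hook sums $H(\mu)$ form a vector space. Write the factor of index $v$ in \eqref{eq:shape} as
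\[
(a_v-1)\,y_{v,v}+\Big(y_{v,v}+\sum_{c\in s_\tau(v)}b_c\,y_v(\h_\tau(c))\Big),
\]
and expand the product. Each term is a scalar times a product of the form in Proposition~\ref{prop:tau}, with some of the $b_c$ replaced by $0$. So \eqref{eq:shape} is a hook sum.

Conversely, suppose that $H(\mu)$ is nonzero and splits. Since it is homogeneous of degree one in each row,
\[
H(\mu)=\prod_{v=2}^r\ \sum_{u\ge v}p_{v,u}\,y_{v,u}
\]
for some scalars $p_{v,u}$. We claim that
\begin{equation}\label{eq:trans}
p_{v,i}=p_{v,u}\qquad\text{whenever }2\le v<i<u\text{ and }p_{i,u}\ne0.
\end{equation}
For each $w\ne v$, choose $g(w)$ with $p_{w,g(w)}\ne0$, taking $g(i)=u$. In an increasing tree in which $i$ is an ancestor of $u$, the smaller vertex $v$ is an ancestor of $i$ if and only if it is an ancestor of $u$. So the two choices $g(v)=i$ and $g(v)=u$ give the same coefficient $[y^g]H(\mu)$. This proves \eqref{eq:trans}.

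For $u\ge2$, let $f_\tau(u)$ be the largest $i\in[2,u-1]$ with $p_{i,u}\ne0$, and put $b_u=p_{i,u}$. If there is no such $i$, put $f_\tau(u)=1$ and $b_u=1$. Then $p_{v,u}=0$ for $f_\tau(u)<v<u$, and \eqref{eq:trans} gives $p_{v,u}=p_{v,f_\tau(u)}$ for $2\le v<f_\tau(u)$. By induction on $u$, for $2\le v<u$ we have $p_{v,u}=b_c$ if $u\in\h_\tau(c)$ with $c\in s_\tau(v)$, and $p_{v,u}=0$ otherwise. This is \eqref{eq:shape} with $a_v=p_{v,v}$. Note that all the $b_u$ obtained here are nonzero.

(b) Suppose that \eqref{eq:edgecond} holds, and put $b_u=z_{f_\tau(u),u}$. The normalization forces $b_u=1$ when $f_\tau(u)=1$, and forces the scalar in \eqref{eq:edgecond} to be $1-b_u$ otherwise. So $z$ comes from Construction~\ref{con:z}, and Proposition~\ref{prop:tau} gives the stated product.

Conversely, suppose that $H(\mu)$ splits. The coefficient of $\prod_vy_{v,v}$ is $\sum_T\mu(T)=1$, so we may normalize each linear factor to have $p_{v,v}=1$. By the proof of part~(a) and Proposition~\ref{prop:tau}, $H(\mu)$ is also the hook sum of edge weights $\tilde z$ given by Construction~\ref{con:z}, for some tree and some nonzero $b_u$. These weights satisfy \eqref{eq:edgecond}. It remains to show that normalized edge weights are determined by their hook sum, for then $z=\tilde z$.

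For $2\le v<u$, the coefficient $p_{v,u}$ of $y_{v,u}\prod_{w\ne v}y_{w,w}$ is the total weight of the trees in which $v$ is an ancestor of $u$. Whether $v$ is an ancestor of a vertex $i<u$ does not depend on the father of $u$. Classifying the trees by the father of $u$, and using the normalization, we obtain
\[
p_{v,u}=z_{v,u}+\sum_{v<i<u}z_{i,u}\,p_{v,i}.
\]
These equations determine $z_{u-1,u},\ldots,z_{2,u}$ in turn, and the normalization determines $z_{1,u}$.
\end{proof}

\begin{example}
If all the $z_{i,u}$ are nonzero, then $\tau$ is a path, and \eqref{eq:edgecond} says that $z_{i,u}$ has the form $x_i\gamma_u$. So \eqref{eq:FGL} is, up to scaling, the only product formula with positive weights on all edges.

Next, let $K$ have characteristic $0$, and let $\Gamma$ be a graph on $[1,r]$ in which every $u\ge2$ has a nonempty set $\Gamma^-(u)$ of smaller neighbours. The hook sum over the increasing spanning trees of $\Gamma$ splits if and only if, for every $u\ge2$, the set $\Gamma^-(u)$ has the form $\{i\}$ or $\{i\}\cup\Gamma^-(i)$.
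\end{example}

\begin{remark}
For general edge weights one should not expect even a determinantal formula of polynomial size, because the hook sum specializes to the permanent. Take $r=2n+1$, $A=[2,n+1]$ and $B=[n+2,r]$. For $i\in A$ and $j\in B$, put $z_{1,i}=z_{i,j}=1$, $y_{i,i}=0$ and $y_{j,j}=1$, and let all other edge weights be zero. A tree contributes only if every vertex of $A$ has a son, and then it has exactly one. So the hook sum is the permanent of $(y_{i,j})_{i\in A,\,j\in B}$.
\end{remark}

\end{document}
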